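\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\B{\mathcal B_0}\def\J{\mathcal J}\def\O{\mathcal O}
\def\M{\mathfrak M}\def\P{\mathbb P}\def\F{\mathbb F}
\def\L{\mathbb L}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\tD{\widetilde\Delta}\def\IC{\mathrm{IC}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title[Intersection cohomology of moduli of Clifford modules]{Intersection cohomology of moduli spaces of modules over even Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

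\begin{abstract}
The one-dimensional modules over the even Clifford algebra of a conic bundle over $\P^2$ have moduli spaces $\M_{d,e}$, which map to special subvarieties of the Prym variety. When the discriminant has degree at most five, as it does for cubic threefolds, we prove that in every degree $d$ the intersection cohomology of $\M_{d,e}$ depends only on the parity of $e$. The result holds relative to the support map and the Prym variety, with no coprimality assumption. We also determine when the direct image under the support map depends on the parity.
\end{abstract}
\maketitle

\section{Introduction}

The irrationality of a smooth cubic threefold is detected by its intermediate Jacobian \cite{CG}. Projection from a general line turns the cubic into a conic bundle over $\P^2$ with quintic discriminant, and the intermediate Jacobian becomes the Prym variety of a double cover of the quintic. The same conic bundle carries a sheaf $\B$ of even Clifford algebras, whose derived category contains the Kuznetsov component of the cubic \cite{Ku,LMS}. One would like to know how much of the moduli theory of $\B$-modules is governed by the Prym variety.

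Consider any conic bundle over $\P^2$ with smooth discriminant $\Delta$ of degree $k$ and connected double cover $\tD\to\Delta$. Let $\M_{d,e}$ be the moduli space of semistable $\B$-modules with Chern character $(0,2d,e)$, and let $\Upsilon:\M_{d,e}\to|\O_{\P^2}(d)|$ be the support map. The divisors on $\tD$ lying over $|\O_\Delta(d)|$ form two halves, whose Abel--Jacobi images are the special subvarieties $V_d^0,V_d^1$. For $d=1,2$, Lee \cite{Lee} identified the part of $\M_{d,e}$ over smooth curves birationally with one half, selected by the parity of $e$.

For $d\geq3$ the general fibres of $\Upsilon$ have positive dimension. Over a half, $\M_{d,e}$ and $\M_{d,e+2}$ are generically torsors under a Jacobian, with no evident map between them. One of the two spaces can be smooth while the other is singular. We show that the parity law nevertheless survives in cohomology.

\begin{thm}\label{main}
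Assume $k\leq5$. Let $d\geq1$ and $e,e'\in\Z$.
\begin{enumerate}
\item $\M_{d,e}$ is an irreducible normal projective variety of dimension $d^2+1$. It has a morphism $a$ onto the special subvariety $V_d^{e}$, the superscript being read modulo $2$.
\item Put $h=(\Upsilon,a)$. If $e\equiv e'\pmod 2$, then
\[Rh_*\IC_{\M_{d,e}}\cong Rh_*\IC_{\M_{d,e'}},\]
and $IH^*(\M_{d,e})$ and $IH^*(\M_{d,e'})$ have the same Hodge numbers.
\item $R\Upsilon_*\IC_{\M_{d,e}}\cong R\Upsilon_*\IC_{\M_{d,e'}}$ if and only if $e\equiv e'$ modulo $\gcd(2,dk)$.
\end{enumerate}
\end{thm}

Part (2) is the main result. It is a form of the $\chi$-independence predicted by Toda \cite{To}. This was proved by Maulik and Shen for ordinary sheaves on toric del Pezzo surfaces \cite{MS}, and has recently been established on symplectic surfaces \cite{DHKSV}. Part (3) shows that for Clifford modules the literal analogue is false, and that the two halves account for the entire failure.

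Maulik and Shen show that their direct image is determined by its restriction to smooth curves. This approach is not available here. Already for cubic threefolds and $d=2$, the map $\Upsilon$ is not equidimensional and its direct image has summands of smaller support (Example \ref{lines}). We use $p$-adic integration instead, following Groechenig, Wyss and Ziegler \cite{GWZ1}. Almost every module over a $p$-adic field has smooth support. We construct a measure on these modules that is invariant under tensoring by line bundles on the support, and we express the intersection cohomology as an integral against it.

Several ingredients are adapted from earlier work. The integrand and the use of duality for $p$-adic curves are due to Carocci, Orecchia and Wyss \cite{COW}. The relation between such integrals and Donaldson--Thomas invariants is due to \cite{GWZ2}; we prove the version that we need directly. The connectedness argument in (1) is that of \cite{KLS}, which was applied to the spaces $\M_{d,-2d}$ of a cubic threefold in \cite{LMS}.

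For $k\geq6$, part (1) is false (Example \ref{lines}), and we do not prove a substitute for (2). Our results do not decide any of the rationality questions that motivate the subject.

\subsection{Convention}
We work over $\mathbb C$ unless another base is specified. Modules are coherent left modules. The \emph{class} of a module with Chern character $(0,2d,e)$ is $\gamma=(d,e)$, and its slope is $e/d$. The intersection complex $\IC$ is normalized to be $\Q$ in degree zero on the smooth locus.

\section{Special subvarieties and their halves}

Let $\pi:\tD\to\Delta$ be the \'etale double cover, with involution $\sigma$. Let $U_d\subset|\O(d)|$ parametrize smooth curves transverse to $\Delta$, and put
\[W_d=\{(C,D): C\in U_d,\ D\in\tD^{(dk)},\ \pi_*D=C\cap\Delta\}.\]
This is a finite \'etale cover of $U_d$. The line bundles on $\tD$ with norm $\O_\Delta(d)$ form two torsors under the Prym variety. Replacing one point of $D$ by its conjugate moves $\O(D)$ from one torsor to the other \cite{Mu}. This divides $W_d$ into two \emph{halves} $W_d^0,W_d^1$. The closures of their images under $(C,D)\mapsto\O(D)$ are the \emph{special subvarieties} $V_d^0,V_d^1$ of \cite{We,Be}.

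\begin{lem}\label{halves}
If $dk$ is even, the permutation local systems of $W_d^0\to U_d$ and $W_d^1\to U_d$ are not isomorphic.
\end{lem}
\begin{proof}
The monodromy is generated by loops around curves with a single simple tangency to $\Delta$. Such a loop exchanges two points of $C\cap\Delta$, exchanges their lifts in pairs, and fixes all other lifts. The action on $C\cap\Delta$ is transitive, so we can choose $dk-1$ loops whose transpositions form a tree.

Propagating a choice of lift along the tree gives a divisor $D$ fixed by all these loops. Their product permutes $C\cap\Delta$ cyclically, so it fixes only the lifts $D$ and $\sigma D$. Since $dk$ is even, these lie in the same half. The product therefore has trace $2$ on one local system and $0$ on the other.
\end{proof}

\section{Modules over the sheaf of even Clifford algebras}

\subsection{The Euler form}
We use the following standard description, which comes from the root stack construction of \cite[\S3.6]{Ku}. The algebra $\B$ is Azumaya of rank four away from $\Delta$. \'Etale locally along $\Delta=\{u=0\}$ it is
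\[\begin{pmatrix}\O&\O\\u\O&\O\end{pmatrix}.\]
In particular it has finite global dimension. Its radical along $\Delta$ is an invertible ideal $\J$, with $\J^2=\B(-\Delta)$ and $\B/\J=\pi_*\O_{\tD}$. The reduced trace identifies the dualizing bimodule with $\omega=\J^{-1}(-3)$, so that
\[\Ext^i(E,E')^\vee\cong\Ext^{2-i}(E',\omega\otimes E).\]
These facts and the next lemma hold in any characteristic other than two.

\begin{lem}\label{euler}
Let $E,E'$ be modules of dimension at most one, of classes $(d,e)$ and $(d',e')$.
\begin{enumerate}
\item The support cycle of $E$ is $2C$ for an effective divisor $C$, and $d,e\in\Z$. Up to torsion and algebraic equivalence, $(d,e)$ determines $[E]$ in the Grothendieck group.
\item $\chi(E,E')=-dd'$.
\item $\J\otimes E$ has class $(d,e-dk)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that the field is algebraically closed. At the generic point of an integral curve there is exactly one simple module, and it has rank two. For a curve other than $\Delta$ this is Tsen's theorem. For $\Delta$ the module is the function field of $\tD$. Hence the support cycle is even, and $2[E]-[\B\otimes\O_C]$ is a combination of zero-dimensional modules. Also $e=\chi(E)-3d$ is an integer.

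The simple zero-dimensional modules are the modules $Q_x$ of length one, for $x\in\tD$, and the simple summands of $\B\otimes k(y)$ for $y\notin\Delta$. The $Q_x$ form a connected family, and so do the $\B\otimes k(y)$ for $y\in\P^2$. Thus, up to torsion and algebraic equivalence,
\[[E]=\tfrac12[\B\otimes\O_C]+c\,[\B\otimes k(y)]\]
for some $c\in\Q$. This proves (1). Part (2) follows by adjunction and Riemann--Roch on $\P^2$. Part (3) follows from $c_1(\J)=c_1(\B)-2\Delta$.
\end{proof}

Tensoring with $\omega$ therefore preserves semistability and adds $k-6$ to slopes. If $k\le5$, Serre duality gives
\begin{equation}\label{vanish}
\Ext^2(E,E')=0\quad\text{for semistable $E,E'$ of equal slope.}
\end{equation}

\subsection{Modules with smooth support}
We recall the description of \cite{LMS,Lee} in the form that we need. Let $E$ be pure with support cycle $2C$, where $C\in U_d$. It is generically simple, hence stable and annihilated by the ideal of $C$. It is locally projective over the hereditary order $\B|_C$.

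At a point of $C\cap\Delta$, the module $E$ is one of the two columns of the local matrix algebra, and these are distinguished by their simple quotients. So $E/\J E\cong\O_D$ for a point $w=(C,D)\in W_d$, which we call the \emph{type} of $E$.

If $E,E'$ have the same type, then $L=\mathcal Hom(E,E')$ is a line bundle on $C$ and $E'\cong E\otimes L$. This operation adds $2\deg L$ to $e$. For $x\in D$, passing to the kernel of $E\to Q_x$ replaces $x$ by $\sigma x$ and subtracts $1$ from $e$. Modules on $C$ exist by Tsen's theorem, so every type occurs. Label the halves by the parity of $e$. Then
\begin{equation}\label{torsor}
\M_{d,e}|_{U_d}\longrightarrow W_d^e
\end{equation}
is a torsor under the relative Jacobian. We denote its fibre over $w$ by $T_{w,e}$.

Local projectivity also gives
\begin{equation}\label{localext}
\mathcal Hom(E,E)=\O_C,\qquad \mathcal Ext^1(E,E)=N_C,
\end{equation}
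where $N_C$ is the normal bundle, and the higher $\mathcal Ext$ sheaves vanish. The resulting sequence $0\to H^1(\O_C)\to\Ext^1(E,E)\to H^0(N_C)\to0$ is the tangent sequence of \eqref{torsor}.

\subsection{The moduli spaces}
Let $\mathcal M_\gamma$ be the stack of semistable modules of class $\gamma$. It is a quotient stack by a general linear group, with projective good moduli space $\M_\gamma$ \cite{Si}. Assume $k\le5$. By \eqref{vanish}, the stack is smooth of dimension $d^2$, so $\M_\gamma$ is normal. The formula
\[E\longmapsto\bigl(C,\ \det(\O_{\tD}\otimes^{\mathbf L}_{\B}E)\bigr)\]
defines a morphism
\[h=(\Upsilon,a):\M_{d,e}\longrightarrow Y_d:=|\O(d)|\times\Pic^{dk}(\tD).\]
It is additive in exact sequences, and sends a module of type $(C,D)$ to $(C,\O(D))$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
By normality and \eqref{torsor}, it is enough to show that $\M_\gamma$ is connected. We use induction on $d$. Write $\gamma=m\gamma_0$ with $\gamma_0$ primitive, and choose $E_0$ stable of class $\gamma_0$. The strictly semistable locus is the union of the images of the products $\M_{i\gamma_0}\times\M_{(m-i)\gamma_0}$. These are connected and all contain $E_0^{\oplus m}$. So if $\M_\gamma$ is disconnected, it has a component $N$ consisting of stable modules. Choose $E\in N$ and a semistable $E'$ outside $N$.

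The variety $N$ is smooth and projective of dimension $n=d^2+1$. Some Severi--Brauer bundle $P\to N$ carries a universal module $\mathcal E$. By \eqref{vanish}, the relative complex $R\Hom(E,\mathcal E)$ is a map of vector bundles $A^0\to A^1$ with $\operatorname{rk}A^1-\operatorname{rk}A^0=n-1$. This map fails to be injective exactly on the fibre of $P$ over $[E]$, which has the expected codimension $n$. The Thom--Porteous formula gives $c_n(A^1-A^0)\neq0$ in rational cohomology.

On the other hand, $R\Hom(E',\mathcal E)[1]$ is a vector bundle of rank $n-1$. By Lemma \ref{euler}(1), it has the same rational Chern classes as $A^1-A^0$. This is a contradiction.
\end{proof}

\begin{example}\label{lines}
Let $k\geq3$ be arbitrary, and fix a module $L$ of rank two on a line $\ell\in U_1$. A torsion-free module $E$ on $\ell$ satisfies $L\otimes V\subset E\subset\J^{-1}L\otimes V$, where $V=\mathcal Hom(L,E)$. So it corresponds to a bundle $V$ with a subspace $V_i$ in the fibre over each point of $\ell\cap\Delta$. Its second Chern character is
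\[e=2\deg V+\textstyle\sum_i\dim V_i+e(L)\operatorname{rk}V.\]
Take $V$ balanced of rank two, with $k$ general lines $V_i$. A line subbundle of degree $b$ contains at most $\deg V-2b+1$ of them, so $E$ is stable. For each $e\equiv k\pmod2$, we obtain a family of dimension $k-3$ in the fibre of $\M_{2,e}$ over $2\ell$.

If $k\geq6$, moving $\ell$ gives a family of dimension at least five. Thus $\M_{2,e}$ is reducible, and the birational statement of \cite{Lee} should be read for the closure of $\M_{2,e}|_{U_2}$.

If $k=5$ and $e$ is odd, then $\M_{2,e}$ is smooth and generically finite over $\P^5$. The sheaf $R^4\Upsilon_*\Q$ is nonzero on the locus of double lines, which has codimension three. This is impossible for an intermediate extension, so $R\Upsilon_*\Q$ has a summand of smaller support.
\end{example}

\section{Moduli spaces of $\B$-modules over local fields}

From now on $k\leq5$. Fix $\gamma=(d,e)$ and put $n=d^2+1$. Spread out the conic bundle over a finitely generated subring $R\subset\mathbb C$ which is smooth over $\Z$ and contains $1/2d$ and the $d$-th roots of unity. Every homomorphism $R\to\F_q$ lifts to the ring $O$ of Witt vectors of $\F_q$. We work over $O$, with fraction field $F$ and uniformizer $\varpi$.

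Let $\mathcal X$ be the rigidification of $\mathcal M_\gamma$ by scalar automorphisms. It is smooth over $O$ of relative dimension $n$. By Theorem \ref{main}(1), the stable locus $\M^s_\gamma$ is dense in its generic fibre. For $x\in\M_\gamma^s(F)$, let
\[\inv(x)\in\Br(F)=\Q/\Z\]
be the obstruction to representing $x$ by a module over $F$.

\subsection{An invariant measure}
Write $\lambda(E,E')=\det R\Hom(E,E')$. A \emph{model} of a module over a finite extension $K/F$ is a coherent extension which is flat over the integers of $K$. Models of $E$ and $E'$ define a norm on the line $\lambda(E,E')$, compatibly with extensions of $K$. For a module with smooth transverse support $C$, formula \eqref{localext} identifies $\lambda(E,E)$ with
\[\lambda_C:=\det R\Gamma(\O_C)\otimes\det R\Gamma(N_C)^{-1}.\]

\begin{lem}\label{norm}
Let $E$ be a one-dimensional module over $K$.
\begin{enumerate}
\item The norm on $\lambda(E,E)$, computed with the same model in both arguments, does not depend on the model.
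\item If $E$ has type $(C,D)$, the resulting norm on $\lambda_C$ depends only on $(C,D)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to compare models $\mathcal E'\subset\mathcal E$ whose quotient $T$ is a module on the special fibre. Use bars for reductions. We have $R\Hom(\mathcal E,T)=R\Hom(\bar{\mathcal E},T)$ and $R\Hom(T,\mathcal E')=R\Hom(T,\bar{\mathcal E}')[-1]$, where the right sides are computed on the special fibre. So the relative index of the two determinant lattices is $\chi(\bar{\mathcal E},T)-\chi(T,\bar{\mathcal E}')$. This vanishes by Lemma \ref{euler}(2).

(2) After enlarging $K$, it suffices to compare $E$ with $E'=E(-x)$ for a $K$-point $x$ of $C\setminus\Delta$. Put $Q=E/E'$. A model of $E$ induces models of $E'$ and $Q$, which we use for all norms. Additivity gives an isometry
\[\lambda(E,E)\otimes\lambda(E',E')^{-1}\cong\Lambda:=\lambda(E,Q)\otimes\lambda(Q,E').\]
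Identifying both factors on the left with $\lambda_C$ defines a vector $s\in\Lambda$. We must show that $\|s\|=1$.

This vector has a local description. The sheaves $\mathcal Ext^i(E,E')$ are $\O_C(-x)$ and $N_C(-x)$. They embed in the same way into $\mathcal Ext^i(E,E)$ and $\mathcal Ext^i(E',E')$. Comparing cokernels gives isomorphisms $\Ext^i(E,Q)\cong\Ext^{i+1}(Q,E')$, whose determinant is $\pm s$.

Since $x\notin\Delta$, there is an isomorphism $\omega\otimes Q\cong Q$. For $G=E'$ or $G=Q$, the induced map $\lambda(G,\omega\otimes Q)\to\lambda(G,Q)$ is independent of the choice, because $\chi(G,Q)=0$. It is an isometry, because two models of $Q$ differ by modules of finite length, and these have zero Euler pairing with the reduction of $G$. Serre duality over the integers of $K$ now gives isometries
\[\Lambda\cong\lambda(E,Q)\otimes\lambda(E',Q)^{-1}\cong\lambda(Q,Q)\cong\lambda(Q,Q)^{-1}.\]
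They define a vector $s'\in\Lambda^{\otimes2}$ of norm one.

Both $s$ and $s'$ are constructed from the completions at $x$, since Serre duality is here local duality. Over $\bar K$ the completed data are always
\[\B=M_2(\bar K[[u,v]]),\qquad E=\bar K[[u]]^2,\qquad E'=uE,\]
and these are defined over $\Q$. Hence $s^2/s'$ is, up to sign, a universal rational number. Passing from $E$ to $E(-x)$ therefore multiplies the norm on $\lambda_C$ by a constant independent of $E$ and $x$. Tensoring with $\O_{\P^2}(-1)$ is a composite of $d$ such steps and leaves the norm unchanged. So the constant is one.
\end{proof}

For geometrically stable $E$, the line $\lambda(E,E)^{-1}$ is the determinant of the tangent space to $\M^s_\gamma$. Its norm defines a measure $dx$ on $\M^s_\gamma(F)$. If we compute with a semistable model, it is the norm given by the integral tangent complex of $\mathcal X$.

\subsection{Semistable lattices}
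Let $x\in\M^s_\gamma(F)$ have invariant of order $r$. It is represented by a $\B\otimes A$-module $V$ of class $r\gamma$, where $A$ is the corresponding central division $F$-algebra of degree $r$. Let $O_A$ be the maximal order of $A$, and $\Pi$ a uniformizer, so that $O_A/\Pi=\F_{q^r}$.

By a \emph{lattice} we mean an $O_A$-stable model $\mathcal V\subset V$ with semistable reduction. Then $\mathcal V/\Pi\mathcal V$ is a semistable module of class $\gamma/r$ over $\F_{q^r}$.

Consider the semistable modules of slope $e/d$ which are killed by a power of $\varpi$. They form an abelian category closed under extensions. A submodule of a lattice $\mathcal V$ containing some $\varpi^j\mathcal V$ has semistable reduction exactly when the quotient belongs to this category. Consequently semistable models are closed under sums and intersections. They exist by Langton's theorem \cite[\S2.B]{HL}, whose proof applies unchanged to $\B$-modules. Summing the translates of one by a basis of $O_A$ gives a lattice. In particular, $r$ divides $d$ and $e$.

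For a semistable module $G$ over a finite field, put
\[\varepsilon(G)=\sum_{0=G_0\subsetneq\dots\subsetneq G_m=G}\frac{(-1)^{m-1}}m,\]
where the sum is over filtrations with semistable quotients of the same slope.

\begin{lem}\label{building}
If $V$ has finitely many lattices modulo $\Pi^{\Z}$, then
\[\sum_{\mathcal V\bmod\Pi^{\Z}}\varepsilon(\mathcal V/\Pi\mathcal V)=1.\]
\end{lem}
\begin{proof}
The chains $\mathcal V_0\supsetneq\dots\supsetneq\mathcal V_m=\Pi\mathcal V_0$ define a simplicial complex on the classes of lattices. Each $(m-1)$-simplex has $m$ possible initial vertices, so the sum is the Euler characteristic of this complex.

For $l\gg0$, the functor $\mathcal V\mapsto H^0(\mathcal V(l))$ embeds the complex in a Bruhat--Tits building, and it preserves intersections. The product of the complex with $\mathbb R$ is the space of $A$-norms on $H^0(V(l))$ whose balls come from lattices. This space is closed under scaling and maxima. It is contracted to any of its points $\|\cdot\|_0$ by $\max((1-t)\|\cdot\|,\,t\|\cdot\|_0)$.
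\end{proof}

Lattices can be counted on the root stack
\[\mathcal D_r=[\Spec O[t]/(t^r-\varpi)\,/\,\mu_r].\]
The order $O_A$ is the direct image of an Azumaya algebra on $\mathcal D_r$, with the same modules, and $\Br(\mathcal D_r)$ injects into $\Br(F)$. A map to $\mathcal X$ is a twisted family up to tensoring by a line bundle. The generator of $\Pic(\mathcal D_r)=\Z/r$ acts by $\Pi$. Thus extensions $\mathcal D_r\to\mathcal X$ of $x$ correspond to lattices modulo $\Pi^\Z$.

The Brauer class can be read off on the closed point $B\mu_{r,\F_q}$. Maps $\xi$ from this closed point to $\mathcal X$ with the given Brauer class form the quotient of $\mathcal M_{\gamma/r}(\F_{q^r})$ by the groupoid of line bundles on $B\mu_{r,\F_q}$. That groupoid has $r$ objects, each with $q-1$ automorphisms. So for any function $\varphi$ of $\xi$,
\begin{equation}\label{mass}
\sum_\xi\frac{\varphi(\xi)}{|\Aut\xi|}=\frac{q-1}r\sum_{G\in\mathcal M_{\gamma/r}(\F_{q^r})}\frac{\varphi(G)}{|\Aut G|}.
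\end{equation}

\begin{lem}\label{disc}
Let $\nu_\xi(x)$ be the number of isomorphism classes of extensions of $x$ to $\mathcal D_r$ with closed fibre isomorphic to $\xi$. Then
\[\int_{\M^s_\gamma(F)}\nu_\xi(x)\,dx=\frac{q^{-1-(d^2+d^2/r)/2}}{|\Aut\xi|}.\]
\end{lem}
\begin{proof}
Over $\bar\F_q$, the object $\xi$ is a $\Z/r$-graded module whose pieces all have class $\gamma/r$. By Lemma \ref{euler}, the weight spaces of the tangent complex have virtual ranks
\[n_0=1+d^2/r,\qquad n_j=d^2/r\quad(0<j<r).\]

The Weil restriction $\mathcal Z=\underline{\Hom}_O(\mathcal D_r,\mathcal X)$ is a smooth algebraic stack over $O$ with generic fibre $\mathcal X_F$. For the measure defined by $\mathcal Z$, the $O$-points reducing to $z\in\mathcal Z(\F_q)$ have volume $q^{-n}/|\Aut z|$. This is Weil's formula in a smooth chart, since the generic stabilizer is trivial.

The points $z$ over $\xi$ are obtained by lifting successively modulo $t^2,\dots,t^r$. These liftings are unobstructed and are governed by the nonzero weight spaces. Hence $\sum_z|\Aut z|^{-1}=q^{n-n_0}/|\Aut\xi|$, and the total volume is $q^{-n_0}/|\Aut\xi|$.

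Finally, the tangent complex of $\mathcal Z$ is the $\mu_r$-invariant part of the pullback of the tangent complex of $\mathcal X$. Comparing determinants, the measure $dx$ is the preceding measure multiplied by
\[q^{-\sum_{0<j<r}jn_j/r}=q^{-(n-n_0)/2}.\qedhere\]
\end{proof}

For $y\in Y_d(\F_q)$ and classes $\gamma_i=(d_i,e_i)$ of slope $e/d$ with sum $\gamma/r$, set
\[N_r(\gamma_1,\dots,\gamma_m;y)=\sum_{(G_1,\dots,G_m)}\prod_i|\Aut G_i|^{-1}.\]
Here $G_i\in\mathcal M_{\gamma_i}(\F_{q^r})$, and the $r$ Galois conjugates of $\sum_i h(G_i)$ are required to add up to $y$. Put
\[S_r(y)=\frac{q-1}r\sum_{m\geq1}\frac{(-1)^{m-1}}m\sum_{\gamma_1+\dots+\gamma_m=\gamma/r}q^{(d^2-r\sum d_i^2)/2}N_r(\gamma_1,\dots,\gamma_m;y).\]
Let $\Omega_y$ be the set of $x\in\M^s_\gamma(F)$ such that $h(x)$ reduces to $y$.

\begin{prop}\label{volume}
If $\alpha\in\Q/\Z$ has order $r$ dividing $d$ and $e$, then the set $\{x\in\Omega_y:\inv(x)=\alpha\}$ has volume $q^{-n}S_r(y)$.
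\end{prop}
\begin{proof}
By Lemma \ref{disc}, almost every $x$ has finitely many classes of lattices. Integrate the identity of Lemma \ref{building}. By Lemma \ref{disc} and \eqref{mass}, the volume is
\[\frac{q-1}r\,q^{-1-(d^2+d^2/r)/2}\sum_G\frac{\varepsilon(G)}{|\Aut G|},\]
summed over those $G\in\mathcal M_{\gamma/r}(\F_{q^r})$ for which the conjugates of $h(G)$ add up to $y$.

By \eqref{vanish} and Lemma \ref{euler}(2), the groupoid of filtered modules over $\F_{q^r}$ with successive quotients isomorphic to $G_1,\dots,G_m$ has cardinality
\[q^{\,r\sum_{i<j}d_id_j}\prod_i|\Aut G_i|^{-1}.\]
Substituting $2r\sum_{i<j}d_id_j=d^2/r-r\sum d_i^2$ gives the result.
\end{proof}

\section{Intersection cohomology and parity}

\subsection{An integral formula}
Fix the slope $e/d$. Consider the Grothendieck group of varieties over $\coprod\M_{\gamma'}$, with rational coefficients and with $\L$ and all $\L^j-1$ inverted. Direct sum makes it a $\lambda$-ring. Adjoin $\L^{1/2}$, with Adams operations $\psi_r(\L^{1/2})=\L^{r/2}$. Define classes $I_{\gamma'}$ by
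\begin{equation}\label{DT}
1+\sum_{\gamma'=(d',e')}(-\L^{1/2})^{-d'^2}[\mathcal M_{\gamma'}]
=\operatorname{Exp}\Bigl(\sum_{\gamma'}\frac{(-\L^{1/2})^{-d'^2}I_{\gamma'}}{\L-1}\Bigr),
\end{equation}
where $\operatorname{Exp}=\exp\sum_r\psi_r/r$. The $I_{\gamma'}$ involve only integral powers of $\L$.

We use Meinhardt's theorem \cite{Me}, which extends \cite{MR} to moduli of objects with vanishing $\Ext^2$ and symmetric Euler form. It states that the realization of $I_\gamma$ in mixed Hodge modules is the class of the intersection complex of the closure of the stable locus. It applies by \eqref{vanish} and Lemma \ref{euler}. In our case this closure is $\M_\gamma$.

Enlarge $R$ so that $h_!I_\gamma$ is defined over it, and let $I_\gamma(y)$ be its point count over $y\in Y_d(\F_q)$. Put
\[g=(d-1)(d-2)/2,\qquad \mathbf e(\alpha)=\exp(2\pi i\alpha).\]

\begin{prop}\label{integral}
We have $\displaystyle I_\gamma(y)=q^n\int_{\Omega_y}\mathbf e(g\inv x)\,dx$.
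\end{prop}
\begin{proof}
The inverse of $\operatorname{Exp}$ is $\sum_r\frac{\mu(r)}r\psi_r\log$, where $\mu$ is the M\"obius function. On point counts, $\psi_r$ counts over $\F_{q^r}$ and adds the Galois conjugates. Since $\sum d_i^2\equiv\sum d_i\pmod2$, equation \eqref{DT} gives
\[I_\gamma(y)=\sum_{r\mid\gcd(d,e)}(-1)^{d-d/r}\mu(r)S_r(y).\]
Write $g=1+d(d-3)/2$. If $d$ is even and $d/r$ is odd, then $g\equiv1+r/2\pmod r$. In all other cases $g\equiv1\pmod r$. Hence
\[\sum_{\alpha\text{ of order }r}\mathbf e(g\alpha)=(-1)^{d-d/r}\mu(r).\]
Now apply Proposition \ref{volume}.
\end{proof}

\subsection{Comparison of the fibres}
Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $F$, with Jacobian $J$. The obstruction to representing a point by a line bundle is a homomorphism $\inv:\Pic_C(F)\to\Q/\Z$. We use the following results of Tate and Lichtenbaum \cite{Li}.
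\begin{itemize}
\item Tate's pairing $H^1(F,J)\times J(F)\to\Q/\Z$ is perfect, and pairing with $[\Pic^1_C]$ is $\inv|_{J(F)}$, up to sign.
\item The order of $[\Pic^1_C]$ divides $g-1$.
\end{itemize}

\begin{prop}\label{counts}
We have $I_{d,e}(y)=I_{d,e+2}(y)$ for all $y\in Y_d(\F_q)$.
\end{prop}
\begin{proof}
By irreducibility, we may restrict the integrals of Proposition \ref{integral} to modules supported on curves of $U_d$. Both spaces then map to the same half $W_d^e$, and $h$ factors through this map. By Lemma \ref{norm}(2), both measures are determined by one norm on
\[\lambda_C^{-1}=\det\operatorname{Lie}(J)\otimes\det T_wW_d^e.\]
They therefore decompose into the same measure on $W_d^e(F)$ and the same Haar measure of $J(F)$ on each nonempty fibre. It suffices to compare the integrals of $\mathbf e(g\inv x)$ over $T_{w,e}(F)$ and $T_{w,e+2}(F)$, for $w=(C,D)$.

We have $\inv(x\otimes L)=\inv(x)+\inv(L)$. If the character $\mathbf e(g\inv)$ is nontrivial on $J(F)$, both integrals vanish. Otherwise $g[\Pic^1_C]=0$. As $g-1$ also kills this class, there exists $L\in\Pic^1_C(F)$.

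The cohomology groups of $L^{-1}$ are twisted vector spaces over $F$, so their dimensions annihilate $\inv(L)$. Since $\chi(L^{-1})=-g$, we obtain $g\inv(L)=0$. Tensoring with $L$ is thus a bijection $T_{w,e}(F)\to T_{w,e+2}(F)$ which preserves both the measure and the integrand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
For (2), we may assume $e'=e+2$. Clearing denominators and resolving singularities, write
\[P(\L)\,(h_!I_{d,e}-h_!I_{d,e+2})=[Z\xrightarrow{f}Y_d]-[Z'\xrightarrow{f'}Y_d].\]
Here $P$ is a nonzero polynomial, and $Z,Z'$ are smooth and projective, possibly disconnected. After enlarging $R$, Proposition \ref{counts} shows that the fibres of $f$ and $f'$ have equal point counts over every finite field receiving a map from $R$.

By Chebotarev's theorem, the $\ell$-adic direct images under $f$ and $f'$ have the same class in the Grothendieck group. Both are pure of weight zero, so weights separate their perverse cohomology sheaves. The decomposition theorem and specialization \cite[\S\S5--6]{BBD} then give $Rf_*\Q\cong Rf'_*\Q$ over $\mathbb C$.

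Send a pure Hodge module of weight $w$ to $(-t)^w$ times the class of its underlying perverse sheaf. This defines a homomorphism to the free $\Q[t^{\pm1}]$-module on the simple perverse sheaves. It sends a pure complex $K$ of weight zero to $\sum_i t^i[{}^p\mathcal H^iK]$, which determines $K$ as a constructible complex. By Meinhardt's theorem, $P(t^2)$ annihilates the difference between the images of the two complexes $Rh_*\IC$. They are therefore isomorphic.

By Katz's theorem \cite{Ka}, complex varieties with equal point counts over all finite fields under $R$ have the same Hodge--Deligne polynomial. Apply this to $Z,Z'$ and divide by $P$. Since intersection cohomology is pure, its Hodge numbers agree. This proves (2).

If $dk$ is odd, tensoring with $\J$ is an isomorphism $\M_{d,e}\cong\M_{d,e-dk}$ over $|\O(d)|$, so (3) follows from (2). If $dk$ is even, the restriction of $R^0\Upsilon_*\IC_{\M_{d,e}}$ to $U_d$ is the permutation local system of $W_d^e$. Lemma \ref{halves} distinguishes the two parities.
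\end{proof}

\section{Cubic threefolds}

For the conic bundle of a smooth cubic threefold we have $k=5$, and the Prym variety is the intermediate Jacobian. The space $\M_{2,-4}$ is birational to the moduli space of instanton bundles of minimal charge. More generally, the spaces $\M_{d,-2d}$ are used in \cite{LMS} to construct stable Ulrich bundles of rank $d$. Their class is divisible by $d$, so the non-primitive case of Theorem \ref{main} is the one needed here.

\begin{cor}
Let $\B$ come from a smooth cubic threefold.
\begin{enumerate}
\item For odd $d$, the intersection Hodge numbers of every $\M_{d,e}$, including $\M_{d,-2d}$, are the Hodge numbers of the smooth projective variety $\M_{d,1}$.
\item For every $d$, the intersection Betti numbers of a general fibre of $a:\M_{d,e}\to V_d^e$ depend only on $d$ and the parity of $e$.
\item For $d=2$, the two parities have different intersection Hodge numbers.
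\end{enumerate}
\end{cor}
\begin{proof}
For (1), combine Theorem \ref{main}(2) with tensoring by $\J$. The class $(d,1)$ is primitive, so all its semistable modules are stable and $\M_{d,1}$ is smooth.

For (2), push the isomorphism of Theorem \ref{main}(2) forward to $V_d^e$ and take a general stalk.

For (3), it is shown in \cite[\S5]{Lee} that $\M_{2,e}$ is birational to the intermediate Jacobian when $e$ is even, and is generically fibred in projective lines over the theta divisor when $e$ is odd. The $(5,0)$-part of $IH^5$ has dimension equal to the geometric genus of a resolution. This is one in the first case and zero in the second.
\end{proof}

\begin{thebibliography}{DHKSV}
\bibitem[Be]{Be} A. Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym}, Compositio Math. 45 (1982), 357--383.
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
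\bibitem[COW]{COW} F. Carocci, G. Orecchia, D. Wyss, \emph{BPS invariants from $p$-adic integrals}, Compositio Math. 160 (2024).
\bibitem[CG]{CG} C. H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.
\bibitem[DHKSV]{DHKSV} B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann, E. Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.
\bibitem[GWZ1]{GWZ1} M. Groechenig, D. Wyss, P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020), 505--596.
\bibitem[GWZ2]{GWZ2} M. Groechenig, D. Wyss, P. Ziegler, \emph{Twisted points of quotient stacks, integration and BPS-invariants}, preprint (2024).
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[KLS]{KLS} D. Kaledin, M. Lehn, Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006), 591--614.
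\bibitem[Ka]{Ka} N. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008), 555--624.
\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008), 1340--1369.
\bibitem[LMS]{LMS} M. Lahoz, E. Macr\`i, P. Stellari, \emph{Arithmetically Cohen--Macaulay bundles on cubic threefolds}, Algebr. Geom. 2 (2015), 231--269.
\bibitem[Lee]{Lee} J. C. Lee, \emph{Moduli spaces of modules over even Clifford algebras and Prym varieties}, arXiv preprint (2021).
\bibitem[Li]{Li} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. 7 (1969), 120--136.
\bibitem[MS]{MS} D. Maulik, J. Shen, \emph{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. 27 (2023), 1539--1586.
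\bibitem[Me]{Me} S. Meinhardt, \emph{Donaldson--Thomas invariants vs. intersection complexes for categories of homological dimension one}, arXiv:1512.03343.
\bibitem[MR]{MR} S. Meinhardt, M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019), 143--178.
\bibitem[Mu]{Mu} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971), 181--192.
\bibitem[Si]{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994), 47--129.
\bibitem[To]{To} Y. Toda, \emph{Gopakumar--Vafa invariants and wall-crossing}, J. Differential Geom. 123 (2023), 141--193.
\bibitem[We]{We} G. Welters, \emph{Abel--Jacobi isogenies for certain types of Fano threefolds}, Math. Centre Tracts 141, Amsterdam, 1981.
\end{thebibliography}
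\end{document}
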